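# A short proof that non-geometric 3-manifold groups have no largest hyperbolic action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Nguyen and Rasmussen proved that the fundamental group of a non-geometric 3-manifold has no largest cobounded hyperbolic action, provided its torus decomposition satisfies one of four conditions. We give a short, elementary proof that needs none of these conditions. We construct quasimorphisms on the pieces by integrating 1-forms, and glue them using normal forms. The same method applies to all Croke–Kleiner admissible groups, without passing to a subgroup.

## 1. Introduction

Consider the generating sets $X$ of a group $G$, possibly infinite, whose Cayley graphs are hyperbolic. Write $X\preceq Y$ if the word lengths satisfy $|\cdot|_X\le C|\cdot|_Y$ for some $C$. The resulting poset $\mathcal H(G)$ is also the poset of cobounded actions of $G$ on hyperbolic spaces [ABO, Proposition 3.12]. The group $G$ is *$\mathcal H$-inaccessible* if $\mathcal H(G)$ has no largest element.

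Throughout, 3-manifolds are compact, connected, orientable and irreducible, with empty or toroidal boundary. Such a manifold is *non-geometric* if its interior carries none of Thurston's eight geometries.

### Previous results

Abbott and Rasmussen [AR] proved $\mathcal H$-inaccessibility for the groups of flip graph manifolds and of cusped hyperbolic 3-manifolds. The best results I know are those of Abbott, Nguyen and Rasmussen [ANR].

They call a Seifert manifold *non-elementary* if its base orbifold is orientable and hyperbolic. A graph manifold is *non-elementary* if it has at least two pieces, all non-elementary. Their main theorem [ANR, Theorem 1.1] says that $\pi_1M$ is $\mathcal H$-inaccessible if $M$ is non-geometric and its torus decomposition contains one of the following:

1. a hyperbolic piece containing a boundary torus of $M$;
2. two hyperbolic pieces glued along a torus;
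3. an isolated non-elementary Seifert piece;
4. a non-elementary maximal graph manifold component.

They also prove $\mathcal H$-inaccessibility for non-elementary Seifert manifold groups, and for a subgroup of index at most 2 in each Croke–Kleiner admissible group [ANR, Theorems 1.3 and 1.4].

### What is new

**Theorem A.** *The fundamental group of every non-geometric 3-manifold is $\mathcal H$-inaccessible.*

**Theorem B.** *Every Croke–Kleiner admissible group is $\mathcal H$-inaccessible.*

Theorem A contains the main theorem of [ANR] and settles the non-geometric cases left open there. These include graph manifolds with a single piece [ANR, Question 1.7]. Theorem B removes the passage to a subgroup.

The main point is the proof. The argument in [ANR] uses:

- the quasi-lines of [HRSS];
- projection complexes and their distance formula;
- quasimorphisms from WWPD elements, with further projection estimates when a piece is glued to itself;
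- relative hyperbolicity of 3-manifold groups;
- the theory of induced actions.

Our proof of Theorem A uses none of these, and no result of [ANR] or [AR]. Beyond the torus decomposition, it needs the Morse lemma, normal forms in graphs of groups, and Stokes' theorem.

### Sources of the ideas

Lemma 1 combines the commuting-elements obstruction of [AR] with a sign-twisted form of [ABO, Lemma 4.15].

For free products, Lemma 2 is the familiar sum over syllables (see [HO, Example 1.2]). In general, its statement is a dual counterpart of Chen and Heuer's formula for the stable commutator length of elliptic elements [CH]. We prove it directly by optimising over words and then antisymmetrising, a device used in [EF] and [T].

Lemma 4 uses the construction of Barge and Ghys [BG]. The treatment of central extensions follows [HRSS, §4].

### Notation

A *quasimorphism* is a map $f\colon G\to\mathbb R$ whose *defect* $\sup_{g,h}|f(gh)-f(g)-f(h)|$ is finite. It is *homogeneous* if $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\mathbb Z$. Let $Q(G)$ be the vector space of homogeneous quasimorphisms.

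We use the following elementary facts [C, §2.2]. Every quasimorphism $f$ is at bounded distance from its *homogenisation* $g\mapsto\lim f(g^n)/n$, which lies in $Q(G)$. Elements of $Q(G)$ are conjugation invariant, and they restrict to homomorphisms on abelian subgroups.

## 2. The obstruction

**Lemma 1.** *Let $N$ be a normal subgroup of $G$ with $G/N\cong(\mathbb Z/2)^k$ for some $k\ge0$. Suppose $N$ has a subgroup $A\cong\mathbb Z^2$ such that every homomorphism $A\to\mathbb R$ extends to an element of $Q(N)$. Then $G$ is $\mathcal H$-inaccessible.*

*Proof.* Suppose $Y$ represents a largest element of $\mathcal H(G)$. We claim that for each $\varphi\in Q(N)$ there is a constant $C$ with
$$|\varphi(n)|\le C|n|_Y\qquad\text{for all } n\in N. \tag{1}$$

Conjugation makes $G/N$ act on $Q(N)$ by commuting involutions, so $\varphi$ is a finite sum of simultaneous eigenvectors. We may therefore assume that $\varphi\neq0$ and that $\varphi(gng^{-1})=\varepsilon(g)\varphi(n)$ for a character $\varepsilon\colon G/N\to\{\pm1\}$. Rescale so that $\varphi(s)=1$ for some $s\in N$.

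Choose a set $R\ni1$ of coset representatives, and define $f\colon G\to\mathbb R$ by $f(nr)=\varphi(n)$ for $n\in N$ and $r\in R$. We have
$$(nr)(n'r')=n\,(rn'r^{-1})\,rr',$$
and there are only finitely many products $rr'$. Hence there is a constant $D$ with
$$|f(gh)-f(g)-\varepsilon(g)f(h)|\le D\qquad\text{for all } g,h\in G. \tag{2}$$

Put $X=\{x\in G:|f(x)|\le D+1\}$. By (2), if $|f(g)-f(h)|\le1$ then $g^{-1}h\in X$. Since $f(s^j)=j$, each $g$ is within one $X$-step of $s^{\lfloor f(g)\rfloor}$, and $s\in X$. So $X$ generates $G$, and
$$d_X(g,h)\le|f(g)-f(h)|+3.$$
Conversely, (2) shows that one $X$-step changes $f$ by at most $2D+1$. Thus $f$ is a quasi-isometry from $(G,d_X)$ to $\mathbb R$. The Cayley graph of $X$ is therefore hyperbolic, and so $X\preceq Y$. Since $|\varphi(n)|\le(2D+1)|n|_X$, this proves (1).

Now apply (1) to extensions of the two coordinate functions of $A=\langle a,b\rangle$. This gives $|i|+|j|\le C'|a^ib^j|_Y$, and the triangle inequality gives a linear bound in the other direction. So $\mathbb Z^2$ embeds quasi-isometrically in a hyperbolic graph. This is impossible, by the Morse lemma [BH, III.H.1.9]. ∎

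## 3. Gluing quasimorphisms

Let $\mathcal G$ be a finite connected graph of groups. An oriented edge $e$ has a reverse $\bar e$, a terminal vertex $t(e)$, a group $G_e=G_{\bar e}$, and an injection $\iota_e\colon G_e\to G_{t(e)}$.

A *word* is an expression $g_0e_1g_1\cdots e_ng_n$, where $e_1\cdots e_n$ is an edge path through vertices $v_0,\dots,v_n$ and $g_i\in G_{v_i}$. Words with matching endpoints are multiplied by concatenating them and merging the two group letters that meet. Modulo the relations $e\,\iota_e(c)\,\bar e=\iota_{\bar e}(c)$, words form a groupoid. Its elements from $v$ to $v$ form the group $\pi_1(\mathcal G,v)$.

A word is *reduced* if it has no subword $e\,\iota_e(c)\,\bar e$. The normal form theorem ([Se, §I.5.2], [Ba, §1]) says that every groupoid element $p$ is represented by a reduced word, and that any two reduced words for $p$ differ by one *slide* at each edge letter:
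$$g_{i-1}\,e_i\,g_i\ \longmapsto\ \big(g_{i-1}\,\iota_{\bar e_i}(c_i)\big)\,e_i\,\big(\iota_{e_i}(c_i)^{-1}g_i\big),\qquad c_i\in G_{e_i}.$$
Let $|p|$ be the number of edge letters in a reduced word for $p$. Call a product $pq$ *reduced* if $|pq|=|p|+|q|$.

**Lemma 2.** *Let $\varphi_v\in Q(G_v)$ be given for each vertex $v$, and suppose that $\varphi_{t(e)}\circ\iota_e=\varphi_{t(\bar e)}\circ\iota_{\bar e}$ for every edge $e$. Then each $\varphi_v$ extends to an element of $Q(\pi_1(\mathcal G,v))$.*

*Proof.* Let $D$ bound the defects of the $\varphi_v$. Define the *weight* of a word to be $\sum_i\varphi_{v_i}(g_i)$, and set
$$W(p)=\sup\{\text{weights of reduced words for }p\},\qquad F(p)=\tfrac12\big(W(p)-W(p^{-1})\big).$$
A slide changes the weight by at most $2D$, because the two contributions of $c_i$ cancel by hypothesis. So the weights of two reduced words for $p$ differ by at most $2D|p|$, and $W(p)$ is finite. Clearly $F(p^{-1})=-F(p)$, and $F=\varphi_v$ on $G_v$.

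*Reduced products.* If $pq$ is reduced, then its reduced words are exactly the concatenations of a reduced word for $p$ with one for $q$. Indeed, such a concatenation has minimal length, and any slide of it takes place in one of the two factors. Merging the two middle letters changes the weight by at most $D$, so $|W(pq)-W(p)-W(q)|\le D$. The product $q^{-1}p^{-1}$ is also reduced, and hence
$$|F(pq)-F(p)-F(q)|\le D. \tag{3}$$

*Arbitrary products.* For $g,h\in\pi_1(\mathcal G,v)$, cancelling as far as possible gives three reduced products
$$g=pr,\qquad h=r^{-1}q,\qquad gh=pq.$$
In detail, start with $(p,r,q)=(g,1,h)$. If $pq$ is not reduced, there are reduced words $p=p'ea$ and $q=b\bar eq'$ with $ab=\iota_e(c)$. Replace $(p,r,q)$ by $(p',\,ear,\,\iota_{\bar e}(c)q')$. This shortens $p$ and $q$ by one and lengthens $r$ by at most one. So the first two products stay reduced, and the process terminates.

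Apply (3) to the three products. The terms $F(r)$ and $F(r^{-1})$ cancel, leaving
$$|F(gh)-F(g)-F(h)|\le3D.$$
The homogenisation of $F$ on $\pi_1(\mathcal G,v)$ is the required extension. ∎

We will glue two kinds of vertex group. Let $V$ be a group with a list of subgroups $A_1,\dots,A_m$, each isomorphic to $\mathbb Z^2$.

- Call $V$ *unconstrained* if any homomorphisms $\lambda_i\colon A_i\to\mathbb R$ have a common extension in $Q(V)$.
- Given $1\ne z\in\bigcap A_i$, call $V$ *fibred, with fibre $z$*, if such an extension exists whenever $\lambda_1(z)=\dots=\lambda_m(z)$.

Both properties persist when subgroups are removed from the list.

**Corollary 3.** *Suppose that no edge of $\mathcal G$ is a loop and that all edge groups are $\mathbb Z^2$. Suppose the vertex groups, with their incident edge groups, are divided into unconstrained ones and fibred ones. Suppose finally that whenever an edge joins two fibred vertices, their fibres are linearly independent in the edge group. Then every homomorphism from an edge group to $\mathbb R$ extends to an element of $Q(\pi_1\mathcal G)$.*

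*Proof.* Let $\lambda_{e_0}\colon G_{e_0}\to\mathbb R$ be given. For a fibred vertex $v$ with fibre $z_v$, put $\tau_v=\lambda_{e_0}(z_v)$ if $v$ is an endpoint of $e_0$, and $\tau_v=0$ otherwise. This is unambiguous because $e_0$ is not a loop.

For every other unoriented edge $e$, choose a homomorphism $\lambda_e\colon G_e\to\mathbb R$ with $\lambda_e(z_v)=\tau_v$ at each fibred endpoint $v$. This is possible because it prescribes values on at most two linearly independent elements. At every vertex $v$, the incident $\lambda_e$ have a common extension $\varphi_v\in Q(G_v)$. Apply Lemma 2 at an endpoint of $e_0$. ∎

## 4. The pieces

**Lemma 4.** *Let $\Gamma<\operatorname{Isom}^+(\mathbb H^n)$ be a lattice, where either $n=2$, or $n=3$ and $\Gamma$ is torsion-free. Let $\Gamma_1,\dots,\Gamma_m$ be maximal parabolic subgroups, one for each cusp. Then any homomorphisms $\lambda_i\colon\Gamma_i\to\mathbb R$ have a common extension in $Q(\Gamma)$.*

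*Proof.* Choose $\Gamma_i$-invariant horoballs $B_i$ whose quotients $B_i/\Gamma_i$ embed disjointly in $\mathbb H^n/\Gamma$. Each quotient is the product of a circle or torus with a height interval $[0,\infty)$. On it, take a closed 1-form with periods $\lambda_i$. Multiply this form by a smooth function of the height that is $0$ near $0$ and $1$ on $[1,\infty)$.

Extending by zero and lifting gives a $\Gamma$-invariant 1-form $\alpha$ on $\mathbb H^n$. The support of $d\alpha$ is compact modulo $\Gamma$, so $\|d\alpha\|\le C$ for some $C$.

Let $I(x,y)$ be the integral of $\alpha$ along the geodesic from $x$ to $y$. Geodesic triangles have area at most $\pi$, so Stokes' theorem gives
$$|I(x,y)+I(y,w)-I(x,w)|\le\pi C.$$
Thus $f_x(g)=I(x,gx)$ is a quasimorphism. Since $I(gy,gx)=-I(x,y)$, the same inequality gives $|f_x-f_y|\le2\pi C$. So all the $f_x$ have the same homogenisation $\varphi$.

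Take $x\in B_i$ at height greater than $1$, and let $g\in\Gamma_i$. Horoballs are convex, so the geodesic $[x,gx]$ stays above height $1$. Hence $f_x(g)=\lambda_i(g)$, and therefore $\varphi|_{\Gamma_i}=\lambda_i$. ∎

**Lemma 5.** *Let $P$ be a 3-manifold with nonempty boundary, and let $A_1,\dots,A_m\le\pi_1P$ be the groups of its boundary tori.*

*(a) If the interior of $P$ is hyperbolic of finite volume, then $\pi_1P$ is unconstrained.*

*(b) If $P$ is Seifert fibred over an orientable hyperbolic orbifold, then $\pi_1P$ is fibred, with fibre the class $z$ of a regular fibre.*

*Proof.* Part (a) is Lemma 4 with $n=3$.

For (b), since $\partial P\neq\emptyset$, the standard presentation reduces to
$$\pi_1P=\langle z,x_1,\dots,x_r,y_1,\dots,y_s\mid z\text{ central},\ y_j^{p_j}=z^{q_j}\rangle,\qquad p_j\ge2.$$
So $z\mapsto1$, $x_i\mapsto0$, $y_j\mapsto q_j/p_j$ defines a homomorphism $\chi\colon\pi_1P\to\mathbb R$. The quotient $\pi_1P/\langle z\rangle$ is the group of the base orbifold. We realise it as a lattice in $\operatorname{Isom}^+(\mathbb H^2)$ with cusp groups $A_i/\langle z\rangle$.

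Suppose $\lambda_i(z)=\tau$ for all $i$. Then the homomorphisms $\lambda_i-\tau\chi$ descend to $A_i/\langle z\rangle$, and Lemma 4 gives them a common extension to the quotient. Pull this extension back to $\pi_1P$ and add $\tau\chi$. ∎

## 5. Proof of Theorem A

Let $M$ be non-geometric. By geometrisation, there is a nonempty minimal family of disjoint incompressible tori cutting $M$ into Seifert pieces and finite-volume hyperbolic pieces. We recall three standard facts (see [AFW, Chapter 1] and [Sc]).

- **(F1)** A Seifert piece either has hyperbolic base or is the twisted $I$-bundle $K$ over the Klein bottle. No two copies of $K$ are adjacent. (A piece $T^2\times I$, or two adjacent copies of $K$, would make $M$ a torus bundle or semi-bundle, and these are geometric.)
- **(F2)** We have $\pi_1K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ and $\pi_1\partial K=\langle a,b^2\rangle$. The classes $a$ and $b^2$ are the regular fibres of the two Seifert fibrations of $K$.
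- **(F3)** If a torus of the family has Seifert pieces on both sides, their fibres are linearly independent in the torus group, whichever fibrations of the pieces are used. (Otherwise the torus could be removed.)

We pass to a cover of degree at most 4 to which Corollary 3 applies. Let $\Sigma\subset M$ be the union of the tori, with the boundary of each copy of $K$ replaced by its core Klein bottle. Cutting $M$ along $\Sigma$ gives the pieces other than the copies of $K$, with collars added. Define two homomorphisms $\beta,\omega\colon\pi_1M\to\mathbb Z/2$.

- The map $\beta$ is the mod 2 intersection number with $\Sigma$.
- On each Seifert piece with hyperbolic base, $\omega$ records whether a loop reverses the fibres. On the other pieces, and on the stable letters of the graph of groups, $\omega$ is zero. This is well defined because these maps vanish on all boundary tori of the pieces.

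Put $N=\ker\beta\cap\ker\omega$, so that $\pi_1M/N\cong(\mathbb Z/2)^k$ with $k\le2$. Let $M'$ be the corresponding cover, and let $\Sigma'$ be the preimage of $\Sigma$. We check the hypotheses of Corollary 3 for the splitting of $N$ along $\Sigma'$.

*Edges.* Every loop in $M'$ has even intersection number with $\Sigma'$. So each component of $\Sigma'$ is two-sided and has different pieces on its two sides. It is $\pi_1$-injective, and it is a torus because $M'$ is orientable. Thus the graph of groups has edge groups $\mathbb Z^2$, at least one edge, and no loops.

*Vertices.* Each piece of $M'$ is hyperbolic, or Seifert fibred with hyperbolic base. In the second case no loop reverses the fibres, since $\omega|_N=0$, so the base is orientable. By Lemma 5, the hyperbolic pieces are unconstrained and the Seifert pieces are fibred.

*Fibres.* Let $T\subset\Sigma'$ be a torus between two Seifert pieces. If $T$ covers a torus of $\Sigma$, the two fibres are independent by (F3).

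Otherwise $T$ covers the core of a copy of $K$. Since $\pi_1K\cap N=\langle a,b^2\rangle$, the torus $T$ is the middle level of a double cover $T\times I\to K$. The deck involution swaps the two ends and acts by $a\mapsto a^{-1}$, $b^2\mapsto b^2$. The piece of $M$ adjacent to $K$ has fibre $a^ib^{2j}$, where $i,j\ne0$ by (F2) and (F3). So the fibres on the two sides of $T$ are, up to inversion, $a^ib^{2j}$ and $a^{-i}b^{2j}$. These are independent.

By Corollary 3, any edge group $A\le N$ satisfies the hypothesis of Lemma 1. Hence $\pi_1M$ is $\mathcal H$-inaccessible. ∎

## 6. Croke–Kleiner admissible groups

A finite connected graph of groups with at least one edge is *admissible* [CK] if the following hold.

1. Each vertex group $G_v$ has infinite cyclic centre $\langle z_v\rangle$, and $G_v/\langle z_v\rangle$ is non-elementary hyperbolic. Each edge group is $\mathbb Z^2$.
2. Let $A_1,\dots,A_m\le G_v$ be the images of the groups of the oriented edges ending at $v$. If $g\in G_v$ and $gA_ig^{-1}$ is commensurable with $A_j$, then $i=j$ and $g\in A_i$.
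3. In each edge group, the preimages of the centres at its two ends generate a subgroup of finite index.

An *admissible group* is the fundamental group of such a graph of groups.

In this generality, we replace Section 4 by two published results about a hyperbolic group $H$. Neither was used for Theorem A.

- **(NR)** Every class in $H^2(H;\mathbb Z)$ is represented by a bounded cocycle [NR].
- **(HO)** Let $E_1,\dots,E_m$ be infinite quasiconvex subgroups of $H$, and suppose that $hE_ih^{-1}\cap E_j$ is infinite only when $i=j$ and $h\in E_i$. Then any homomorphisms $E_i\to\mathbb R$ have a common extension in $Q(H)$.

Statement (HO) is [HO, Theorem 4.2] followed by homogenisation. That theorem applies because $H$ is hyperbolic relative to the $E_i$ [Bo, Theorem 7.11], so the family is hyperbolically embedded.

If $V$ is a central extension of $H$ by $\langle z\rangle\cong\mathbb Z$, then (NR) gives a section $\sigma\colon H\to V$ with bounded cocycle. The map $z^k\sigma(h)\mapsto k$ is then a quasimorphism. Its homogenisation $\chi\in Q(V)$ satisfies $\chi(z)=1$.

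*Proof of Theorem B.* Let $G=\pi_1\mathcal G$ be admissible. We first show that each vertex group $G_v$ is fibred with fibre $z=z_v$.

Condition 2 with $g=z$ gives $z\in A_i$ for every $i$. The groups $E_i=A_i/\langle z\rangle$ are infinite and virtually cyclic, hence quasiconvex. If $hE_ih^{-1}\cap E_j$ is infinite, it has finite index in both groups, so condition 2 gives $i=j$ and $h\in E_i$. Thus (HO) applies.

Now take homomorphisms $\lambda_i\colon A_i\to\mathbb R$ with $\lambda_i(z)=\tau$ for all $i$. Since $A_i$ is abelian, $\lambda_i-\tau\chi$ is a homomorphism on $A_i$, and it descends to $E_i$. Extend these maps by (HO), pull back to $G_v$, and add $\tau\chi$. This gives a common extension of the $\lambda_i$.

Let $N\le G$ consist of the elements $p$ with $|p|$ even. This subgroup has index at most 2. It is the fundamental group of the pullback of $\mathcal G$ to a connected bipartite cover of the underlying graph. The pullback has no loops, and it has the same vertex groups with the same incident edge groups. Adjacent fibres are independent by condition 3. Corollary 3 and Lemma 1 now show that $G$ is $\mathcal H$-inaccessible. ∎

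**Remark.** The Seifert case of [ANR, Theorem 1.3] also follows. The group $V$ of a non-elementary Seifert manifold is a central extension of a non-elementary hyperbolic group $H$ by $\langle z\rangle\cong\mathbb Z$. By [EF], $Q(H)\neq0$, so there are $\psi\in Q(V)$ and $b\in V$ with $\psi(z)=0$ and $\psi(b)\ne0$. Then $\chi$ and $\psi$ restrict to independent homomorphisms on $\langle z,b\rangle\cong\mathbb Z^2$, and Lemma 1 applies with $N=G=V$.
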